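# The Krohn–Rhodes complexity of the flow semigroup of every finite digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horváth, Nehaniv and Podoski proved that the flow semigroup of a 2-vertex-connected graph on $n$ vertices has Krohn–Rhodes complexity $n-2$, and asked for its complexity in general. We determine it for every finite graph and digraph, by a formula that can be evaluated in linear time. In particular, we disprove Rhodes's conjecture that the complexity is $n-2$ for all strongly connected antisymmetric digraphs, and we find all counterexamples.

## 1. Introduction

All semigroups, graphs and digraphs are finite. Graphs are simple, digraphs have no loops, and maps act on the right.

For distinct $u,v\in V$, the *collapsing* $e_{uv}\colon V\to V$ sends $u$ to $v$ and fixes all other points. The *flow semigroup* $S_D$ of a digraph $D$ on $V$ is generated by the collapsings $e_{uv}$ for which $uv$ is an arc [9]. A graph is treated as a digraph with both orientations of each edge. We include the identity map in $S_D$; this does not affect complexity.

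The *complexity* $c(S)$ is the least number of group factors in an iterated wreath product of groups and aperiodic semigroups that $S$ divides.

### Previous results

Rhodes showed that $c(S_{K_n})=n-2$. He conjectured that $c(S_D)=n-2$ for every strongly connected antisymmetric digraph $D$ on $n$ vertices [9, Proposition 6.49(b) and Conjecture 6.51i(1)]. The underlying graphs of these digraphs are the 2-edge-connected graphs.

To my knowledge, the best previous results are those of Horváth, Nehaniv and Podoski [5, Theorem 1 and Section 7]. They described the maximal subgroups of all flow semigroups, and proved the following for a connected graph $\Gamma$ on $n$ vertices.

* If $\Gamma$ is 2-vertex-connected, then $c(S_\Gamma)=n-2$.
* If $\Gamma$ is 2-edge-connected, then $n-3\le c(S_\Gamma)\le n-2$.
* If $k\ge1$ is least such that the maximal subgroups of rank $n-k$ are full symmetric groups of degree $n-k$, then $c(S_\Gamma)\ge n-k-1$.

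Their Problems 1–3 ask for the complexity for the remaining 2-edge-connected graphs, for the *bowtie* (two triangles sharing a vertex), and for arbitrary graphs and digraphs.

East, Gadouleau and Mitchell [3] classified the digraphs for which $S_D$ is aperiodic, that is, has complexity $0$. Margolis, Rhodes and Schilling [6, 7] give a decision procedure for the complexity of an arbitrary finite semigroup. It does not supply a formula for this family, and we do not use it.

### New results

The *bull* is a triangle with a pendant edge at each of two of its vertices. The tree $E_6$ is a path on five vertices with an extra leaf attached to the middle vertex. "Contains" always means as a subgraph, not necessarily induced.

Let $\widehat S_\Gamma$ be the monoid of partial maps generated by $S_\Gamma$ and all partial identities of the vertex set.

**Theorem A.** *Let $\Gamma$ be a connected graph on $n$ vertices. Then $c(S_\Gamma)=c(\widehat S_\Gamma)$, and the common value is given by the first applicable line of this table.*

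| Line | Condition on $\Gamma$ | Complexity |
|---|---|---|
| 1 | contains a cycle of length at least $4$ | $n-2$ |
| 2 | contains $K_{1,4}$ or the bull | $n-3$ |
| 3 | contains $E_6$ | $n-4$ |
| 4 | is $K_3$ | $1$ |
| 5 | none of the above | the number of vertices of degree $3$, which is $0$, $1$ or $2$ |

**Theorem B.** *Let $D$ be a digraph, and let $\Gamma_1,\dots,\Gamma_p$ be the underlying graphs of its strong components. Then*
$$c(S_D)=\max_i c(S_{\Gamma_i}).$$
*Consequently $c(S_D)$ can be computed in time linear in the number of vertices and arcs of $D$.*

**Corollary C.** *Let $\Gamma$ be 2-edge-connected with $n\ge3$ vertices. If $\Gamma$ has at least two blocks and all its blocks are triangles, then $c(S_\Gamma)=n-3$. Otherwise $c(S_\Gamma)=n-2$.*

*In particular, the bowtie has complexity $2$. Rhodes's conjecture fails for every odd $n\ge5$ and holds for every even $n\geq 4$.*

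This solves all three problems of [5]. The improvement on the earlier bounds can be arbitrarily large. For a 4-cycle with a pendant path, the lower bound of [5] is $2$, whereas the complexity is $n-2$. A triangle with a pendant path of any length has complexity $1$.

## 2. Standard tools

Complexity does not increase under division, and $c(S\times S')=\max(c(S),c(S'))$. Wreath products of aperiodic monoids are aperiodic. A monoid of order-preserving partial maps of a finite chain is aperiodic.

The *type II subsemigroup* $\mathsf K(S)$ is the least subsemigroup of $S$ that contains all idempotents and satisfies
$$a\,\mathsf K(S)\,b\ \cup\ b\,\mathsf K(S)\,a\subseteq \mathsf K(S)\quad\text{whenever } aba=a .$$
It follows from the definition that $\mathsf K(S')\subseteq \mathsf K(S)$ for every subsemigroup $S'$ of $S$. It also follows that $\mathsf K(S)\cap H$ is a normal subgroup of $H$ for every subgroup $H$ of $S$.

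We use four classical theorems. They are also stated in [2, Section 2.2] or [7, Section 2].

* **Fundamental Lemma** (Rhodes; see [10, Chapter 4]). If a surjective homomorphism $S\to S'$ is injective on every subgroup, then $c(S)=c(S')$.
* **Ideal Theorem** [10, Theorem 4.9.17]. If $I$ is an ideal of $S$, then $c(S)\le c(I)+c(S/I)$.
* **Depth bound** [10, Theorem 4.9.15]. The complexity of $S$ is at most the largest number of terms in a chain of $\mathcal J$-classes each containing a nontrivial subgroup.
* **Rhodes–Tilson bound** ([11]; [10, Theorems 4.12.8 and 4.12.14]). If $S$ is not aperiodic and is generated by a chain of its own $\mathcal L$-classes, then $c(S)\ge 1+c(\mathsf K(S))$.

## 3. Lower bounds

A *tower of length $t$* in a semigroup is a sequence $H_1,\dots,H_t$ of nontrivial subgroups, with identities $f_1,\dots,f_t$, such that
$$f_{i+1}f_i=f_{i+1}\quad\text{and}\quad H_{i+1}\subseteq \mathsf K(\langle H_i\cup H_{i+1}\rangle)\qquad(1\le i<t).$$
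Towers are a variant of the essential dependencies of Rhodes and the critical dependencies of Derets and Nehaniv; see [8, Section 2]. The latter also use normal closures, as we do below.

**Lemma 1.** *A semigroup with a tower of length $t$ has complexity at least $t$.*

*Proof.* Put $N_i=\langle H_i\cup\dots\cup H_t\rangle$. Each of $H_i,\dots,H_t$ lies in one $\mathcal L$-class of $N_i$. These classes form a chain because $f_{j+1}f_j=f_{j+1}$. Also $N_i$ is not aperiodic, and $N_{i+1}\subseteq\mathsf K(N_i)$ for $i<t$. The Rhodes–Tilson bound gives $c(N_i)\ge1+c(N_{i+1})$. Finally, $c(N_t)\ge1$. ∎

Let $M$ be a monoid of transformations of a set $X$, containing the identity map. Let $\Gamma(M)$ be the graph on $X$ in which $uv$ is an edge when both $e_{uv}$ and $e_{vu}$ lie in $M$. Every permutation $g\in M$ is an automorphism of $\Gamma(M)$, since $g^{-1}e_{uv}g=e_{ug,vg}$.

For $x\in X$, write $X-x=X\setminus\{x\}$ and define
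$$M_x=\{\,s|_{X-x} : s\in M,\ (X-x)s\subseteq X-x\,\}.$$
We say that $M_x$ is obtained by *eliminating* $x$. It divides $M$, so $c(M_x)\le c(M)$.

**Lemma 2.** *Suppose that $\Gamma(M)$ is connected and $|X|\ge2$. Let $x\in X$.*

*(a) The graph $\Gamma(M_x)$ contains all edges of $\Gamma(M)-x$ and joins any two neighbours of $x$. In particular it is connected.*

*(b) If $y$ is a neighbour of $x$, then $s\mapsto e_{xy}s$ is an injective semigroup homomorphism $M_x\to M$.*

*(c) Let $x=x_0,x_1,\dots,x_l$ be a cycle of $\Gamma(M)$, with $l\ge2$. Then the cyclic permutation $\gamma=(x_1\,x_2\cdots x_l)$ lies in $M_x$, and*
$$e_{x_0x_1}\gamma=e_{x_0x_1}\cdot\big(e_{x_lx_0}\,e_{x_{l-1}x_l}\cdots e_{x_1x_2}\,e_{x_0x_1}\big).\tag{1}$$

*Proof.* (a) A collapsing not involving $x$ restricts to a collapsing. If $u,v$ are distinct neighbours of $x$, then $e_{ux}e_{xv}$ restricts to $e_{uv}$.

(b) This holds because $e_{xy}$ belongs to $M$ and is a retraction of $X$ onto $X-x$.

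(c) On $X-x$, the bracketed product first moves $x_l$ to $x_0$. It then advances each of $x_{l-1},\dots,x_1$ by one step, and finally moves $x_0$ to $x_1$. So it restricts to $\gamma$. ∎

The rotation in (c) is the one used in [9, Lemma 6.51b]. The next proposition shows that one cyclic permutation of length at least three forces the largest possible complexity.

**Proposition 3.** *Let $|X|=m$ and let $\Gamma(M)$ be connected. Suppose that $M$ contains a cyclic permutation $\rho=(x_0\,x_1\cdots x_l)$, fixing all other points, where $l\ge2$ and $x_0x_1$ is an edge of $\Gamma(M)$. Then $M$ has a tower of length $m-1$ starting with $\langle\rho\rangle$. Hence $c(M)\ge m-1$.*

*Proof.* We use induction on $m\ge3$. Since $\rho$ is an automorphism of $\Gamma(M)$, the vertices $x_0,\dots,x_l$ form a cycle of that graph. Put
$$e=e_{x_0x_1},\qquad M'=M_{x_0},\qquad \gamma=(x_1\cdots x_l)\in M'.$$
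Every factor on the right of (1) is an idempotent of the form $\rho^{-i}e\rho^i$. Therefore
$$e\gamma\in\mathsf K(\langle\rho,e\rangle).\tag{2}$$

We claim that $M'$ has a tower $H_1',\dots,H'_{m-2}$ in which $H'_1$ is a group of permutations of $X-x_0$ that contains $\gamma$ and is generated by the conjugates of $\gamma$ in $H_1'$.

If $m=3$, take $H_1'=\langle\gamma\rangle$.

If $l\ge3$, apply the induction hypothesis to $M'$ and $\gamma$. This is allowed because $\Gamma(M')$ is connected and has the edge $x_1x_2$.

Now let $l=2$ and $m\ge4$. By connectivity, some $w\notin\{x_0,x_1,x_2\}$ is adjacent to one of $x_0,x_1,x_2$. As $\rho$ fixes $w$, the vertex $w$ is adjacent to all three. Lemma 2(c), applied to the triangle $x_0,x_1,w$, gives $(x_1\,w)\in M'$. Thus $M'$ contains
$$H'_1=\operatorname{Sym}\{x_1,x_2,w\},$$
which is generated by the conjugates of $\gamma=(x_1\,x_2)$. By induction, $M'$ has a tower of length $m-2$ starting with $\langle(x_1\,x_2\,w)\rangle$. Enlarging its first group to $H_1'$ gives another tower, by monotonicity of $\mathsf K$. This proves the claim.

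By Lemma 2(b), $eH'_1,\dots,eH'_{m-2}$ is a tower in $M$. The intersection
$$eH_1'\cap \mathsf K(\langle \{\rho\}\cup eH'_1\rangle)$$
is a normal subgroup of $eH_1'$, and it contains $e\gamma$ by (2). So it is all of $eH'_1$. Hence $\langle\rho\rangle,eH'_1,\dots,eH'_{m-2}$ is a tower. ∎

**Proposition 4.** *Suppose that $\Gamma(M)$ is connected and has $n$ vertices.*

*(i) If it contains a cycle of length at least $4$, then $c(M)\ge n-2$.*

*(ii) If it contains $K_{1,4}$ or the bull, then $c(M)\ge n-3$.*

*(iii) If it contains $E_6$, then $c(M)\ge n-4$.*

*(iv) If it has a spanning tree with $L\ge3$ leaves, then $c(M)\ge L-2$.*

*Proof.* We use Lemma 2(a) throughout.

(i) Eliminate a vertex of the cycle. By Lemma 2(c), Proposition 3 applies with $m=n-1$.

(ii) Eliminating the centre of $K_{1,4}$ creates a $K_4$, so (i) applies on $n-1$ vertices.

For the bull, let $a,b,d$ be the triangle and let $aa',bb'$ be the pendant edges. The graph $\Gamma(M_a)$ has the edges $a'b$, $a'd$ and $bb'$. By Lemma 2(c), $(b\,d)\in M_a$, so $db'$ is also an edge. Thus $a',b,b',d$ is a 4-cycle, and (i) applies to $M_a$.

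(iii) Eliminating the degree-3 vertex of $E_6$ creates a bull. Apply (ii) on $n-1$ vertices.

(iv) Eliminate the non-leaves one at a time. At each stage, any two leaves are joined by a path whose interior consists of non-leaves not yet eliminated. So we end with a monoid whose graph is $K_L$. If $L\ge4$, apply (i). If $L=3$, Lemma 2(c) gives a nontrivial group dividing $M$. ∎

## 4. A criterion for upper bounds

We show that several ranks can share one group factor. The method is an elementary case of the presentations and flows of [1, 4], which go back to Tilson [13]. We prove the version we need directly.

An *$r$-frame* on $X$ is a sequence $F=(F_1,\dots,F_r)$ of pairwise disjoint, possibly empty, subsets of $X$, called *cells*. A *placement* in $F$ is a tuple $x\in F_1\times\dots\times F_r$. We think of it as one pebble in each cell. Its *support* is $\{x_1,\dots,x_r\}$, and the other points of $X$ are its *holes*. A placement *survives* a partial map $s$ if $s$ is defined and injective on its support.

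A placement survives $e_{ab}$ exactly when $a$ or $b$ is a hole. After the move, $a$ is a hole.

Let $\Sigma$ be a set of partial maps of $X$, also regarded as an alphabet. An *aperiodic automaton* over $\Sigma$ is a finite set $Q$ on which the letters act by total maps that generate an aperiodic monoid. This action need not respect the relations that hold among the maps in $\Sigma$.

**Definition.** The set $\Sigma$ is *$r$-tame* if there are an aperiodic automaton $Q$ over $\Sigma$ and $r$-frames $F^q$, for $q\in Q$, with the following properties.

* **(T1)** Every $r$-subset of $X$ is the support of a placement in some $F^q$.
* **(T2)** For all $q\in Q$ and $\sigma\in\Sigma$ there is a permutation $\pi=\pi_{q,\sigma}$ of $\{1,\dots,r\}$ such that every placement $x$ in $F^q$ that survives $\sigma$ satisfies $x_i\sigma\in F^{q\sigma}_{i\pi}$ for all $i$.

Property (T2) extends from letters to words by composing the permutations, because a placement that survives a word survives each prefix.

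**Proposition 5.** *Let $2\le t\le n=|X|$, and suppose that $\Sigma$ is $r$-tame for all $t\le r\le n$. Then the monoid $M$ generated by $\Sigma$ and all partial identities satisfies $c(M)\le t-1$.*

*Proof.* Add the partial identities to $\Sigma$. Let each new letter act trivially on each automaton, with $\pi=1$. This preserves tameness, so we may assume that $\Sigma$ generates $M$.

Let $I$ be the ideal of elements of $M$ of rank less than $t$. It lies in the semigroup of all partial maps of rank less than $t$. The $\mathcal J$-classes of that semigroup are given by rank, and only the ranks $2,\dots,t-1$ carry nontrivial groups. The depth bound gives $c(I)\le t-2$. By the Ideal Theorem, it remains to prove that $c(M/I)\le1$.

Fix $r$ with $t\le r\le n$, and let $Q$ be the corresponding automaton. Let the letters act on $\{1,\dots,r\}\times Q$ by
$$(i,q)\sigma=(i\pi_{q,\sigma},\,q\sigma).$$
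They generate a submonoid $W_r$ of the wreath product of $\operatorname{Sym}(r)$ with an aperiodic monoid. Hence $c(W_r)\le1$.

*Claim. If a word $w$ is idempotent in $W_r$ and permutes an $r$-set $Y\subseteq X$, then it fixes $Y$ pointwise.*

Choose a placement $x$ in some $F^q$ with support $Y$. By (T2), the set $Y=Yw$ meets each cell of $F^{qw}$ exactly once. Fix $i$, and write
$$(i,q)w=(i,q)w^2=(j,qw).$$
By (T2), both $x_iw$ and $x_iw^2$ lie in $Y\cap F_j^{qw}$. So they are equal. Since $w$ permutes $Y$, we get $x_iw=x_i$. This proves the claim.

Let $R$ be the submonoid of $(M/I)\times\prod_{r=t}^nW_r$ generated by the images of the letters. It maps onto $M/I$. We show that its projection to $\prod_r W_r$ is injective on every subgroup $H$.

Suppose that $h\in H$ has idempotent projection. Its first coordinate $s$ lies in a subgroup of $M/I$. If $s$ is not zero, then it is a group element of $M$ of some rank $r\ge t$, so it permutes its image. By the claim it fixes its image pointwise. In either case $s$ is idempotent. Hence $h$ is idempotent, and so it is the identity of $H$.

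The Fundamental Lemma now gives $c(M/I)\le c(R)\le c(\prod_r W_r)\le1$. ∎

## 5. The automata

For a graph $\Gamma$, let $\Sigma_\Gamma$ be the set of collapsings along its edges, in both directions.

**Lemma 6.** *For every graph $\Gamma$ on a set $V$ of $n\ge2$ vertices, $\Sigma_\Gamma$ is $n$-tame and $(n-1)$-tame.*

*Proof.* For $r=n$, use one state, whose cells are all the singletons. No placement survives any letter.

For $r=n-1$, take $Q=V$ and let $e_{ab}$ act as the constant map with value $a$. The cells of $F^u$ are the singletons of $V-u$. Each frame has only one placement. If it survives $e_{ab}$, its image has support $V-a$. ∎

### 5.1. Two holes

A *twin pair* in a graph is a pair of vertices of degree $2$ that lie in a common triangle.

**Lemma 7.** *Let $\Lambda$ be a connected graph on a set $X$ of $m\ge4$ vertices, with no cycle of length at least $4$. Let $\Sigma^+_\Lambda$ consist of $\Sigma_\Lambda$ and the transpositions of twin pairs. Then $\Sigma_\Lambda^+$ is $(m-2)$-tame.*

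*Proof.* Every block of $\Lambda$ is an edge or a triangle. We identify blocks with their vertex sets. For a vertex $u$ and a block $B$, let $B_u$ be $B$ with its unique vertex nearest to $u$ removed. The tree structure of the blocks gives two facts.

* **(B1)** For fixed $u$, the sets $B_u$ partition $X-u$.
* **(B2)** If $A\ne B$ are blocks, then $B_u$ is the same for all $u\in A$, and it is disjoint from $A$.

A vertex of a twin pair lies in only one block. Since $m\ge4$, a block contains at most one twin pair. Let $[u]$ be the twin pair containing $u$ if there is one, and $\{u\}$ otherwise. Call the sets $[u]$ *sites*. They partition $X$.

**States and frames.** A state is a pair $(U,B)$, where $U$ is a site and $B$ is a block. Its *admissible pairs* are the sets
$$\{u,z\}\qquad\text{with } u\in U,\ z\in B_u .$$
Call the state *special* if $U$ is a twin pair contained in $B$.

* In a special state, the admissible pairs are the three 2-subsets of $B$. We take as cells the set $B$ and all singletons outside $B$.
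* In any other state, $B_u$ is the same set $B_U$ for all $u\in U$, and $B_U\cap U=\varnothing$. We take as cells those of $U$ and $B_U$ that have two elements, together with all singletons outside $U\cup B_U$.

Order the cells arbitrarily. In both cases there are $m-2$ cells, and the hole sets of the placements are exactly the admissible pairs. So (T1) follows from (B1).

**Transitions.** Twin transpositions fix every state. For a collapsing, put
$$(U,B)\,e_{ab}=\begin{cases}([a],B)&\text{if }U\cap\{a,b\}\ne\varnothing,\\ ([a],C)&\text{if }U\cap\{a,b\}=\varnothing,\end{cases}$$
where $C$ is the unique block with $U\subseteq C_a$. For a singleton $U$, this block exists by (B1). For a twin pair $U$, it is the triangle containing $U$, and then $C_a=U$.

Each letter acts on the first coordinate as a constant map or as the identity. For each value of the first coordinate, it acts on the second as a constant map or as the identity. So the transition monoid lies in a wreath product of two aperiodic monoids, and it is aperiodic.

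**Proof of (T2).** A twin transposition is an automorphism of $\Lambda$ that preserves every site and every block. It therefore permutes the cells of each frame, as required.

Now fix a state $(U,B)$ and a letter $e_{ab}$. We may assume that some placement survives. It suffices to check two statements.

1. For each surviving placement, the new pair of holes is admissible for the new state.
2. For each old cell, its pebble ends in the same new cell for all surviving placements.

Indeed, the resulting map on cells is then a bijection, since a surviving placement ends with one pebble in each new cell. Given statement 1, statement 2 is automatic for singleton cells.

Write the holes of a surviving placement as $\{u,z\}$, with $u\in U$ and $z\in B_u$. Let $A$ be the block containing the edge $ab$. Note that $[a]\subseteq A$, and that $U\subseteq A$ whenever $U$ meets $\{a,b\}$.

*Case 1: $U\cap\{a,b\}=\varnothing$.* Survival forces $z\in\{a,b\}$. The new holes are $\{a,u\}$. This pair is admissible for $([a],C)$, since $u\in C_a$.

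Suppose that $U$ is a twin pair. As $z\notin U$, the other vertex of $U$ carries a pebble, and this pebble does not move. The new state is not special, because $[a]\neq U$ and $U$ is the only twin pair in $C$. So $U=C_a$ is a cell of the new frame. This proves statement 2 for the old cell $U$, or for the old cell $B$ if the old state is special.

It remains to consider a two-element cell $B_U$. If $B_U=\{a,b\}$, its pebble always ends at $b$. Otherwise $z$ is the unique element of $B_U\cap\{a,b\}$, so the pebble has the same position in all surviving placements.

*Case 2: $U\cap\{a,b\}\ne\varnothing$ and $B=A$.* Both holes lie in $A$ before and after the move, and $a$ is one of the new holes. So the new pair is admissible for $([a],A)$.

An old cell that is not a singleton lies in $A$, which must then be a triangle. Its pebble stays in $A$. Exactly one cell of the new frame meets $A$, so statement 2 holds.

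*Case 3: $U\cap\{a,b\}\ne\varnothing$ and $B\ne A$.* Neither the old state nor the new state is special. By (B2), $B_U=B_a$, and this set is disjoint from $A$. Survival therefore forces $u\in\{a,b\}$. The new holes are $\{a,z\}$, an admissible pair for $([a],B)$.

A two-element cell $B_U$ is untouched and is also a cell of the new frame. For a two-element cell $U$, either $U=\{a,b\}$ and its pebble always ends at $b$, or $u$ is the unique element of $U\cap\{a,b\}$. In the latter case the pebble has the same position in all surviving placements. ∎

### 5.2. Three holes

A *capped tree* is a graph obtained from a tree $T$ of maximum degree at most $3$ by adding a set, possibly empty, of pairwise disjoint edges called *caps*. Each cap must join two leaves whose common neighbour has degree $3$.

**Lemma 8.** *If $\Gamma$ is a capped tree on a set $V$ of $n\ge5$ vertices, then $\Sigma_\Gamma$ is $(n-3)$-tame.*

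*Proof.* Let $\Lambda$ be the line graph of $T$. Its vertex set $X=E(T)$ has $n-1\ge4$ elements. The blocks of $\Lambda$ are the sets of edges at the non-leaf vertices of $T$, so they have at most three elements. Thus Lemma 7 applies to $\Lambda$. If $ab$ is a cap and $d$ is the common neighbour of $a$ and $b$, then $\{ad,bd\}$ is a twin pair of $\Lambda$.

For $u\in V$, let $\theta_u\colon V-u\to X$ be the bijection that sends $v$ to the first edge of the path in $T$ from $v$ to $u$. For $\sigma=e_{ab}\in\Sigma_\Gamma$, define
$$\sigma_u=\theta_u^{-1}\,\sigma\,\theta_a\colon X\to X.$$
This is well defined because $a$ is not in the image of $\sigma$.

We claim that $\sigma_u$ lies in the monoid generated by $\Sigma^+_\Lambda$. Note that $\theta_u$ and $\theta_a$ agree on all vertices outside the path in $T$ from $u$ to $a$.

* If $u=a$, or if $u=b$ and $ab\in E(T)$, then $\sigma_u$ is the identity.
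* If $u=b$ and $ab$ is a cap with common neighbour $d$, then $\sigma_u$ is the twin transposition $(ad\ \,bd)$.
* Suppose that $u\notin\{a,b\}$. Let $f_1,\dots,f_l$ be the successive edges of the path in $T$ from $u$ to $a$, and put $g=b\theta_a$. The map $\sigma_u$ sends $f_i$ to $f_{i+1}$ for $i<l$, sends $f_l$ to $g$, and fixes all other edges. Here $g=ab$ if $ab\in E(T)$, and $g=bd$ if $ab$ is a cap with common neighbour $d$. So either $g=f_l$, or $g$ is adjacent to $f_l$ and is not on the path. Hence
$$\sigma_u=e_{f_lg}\,e_{f_{l-1}f_l}\cdots e_{f_1f_2},$$
where the first factor is omitted if $g=f_l$.

This proves the claim. Fix a word $w_{u,\sigma}$ over $\Sigma_\Lambda^+$, possibly empty, that represents $\sigma_u$.

Let $Q$ and $F^q$ be the automaton and the $(n-3)$-frames that Lemma 7 provides for $\Lambda$. Let $\Sigma_\Gamma$ act on $Q\times V$ by
$$(q,u)\,\sigma=(q\,w_{u,\sigma},\ a)\qquad(\sigma=e_{ab}).$$
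The transition monoid lies in the wreath product of the transition monoid of $Q$ with the monoid consisting of the constant maps and the identity on $V$. So it is aperiodic. Give the state $(q,u)$ the frame $F^q\theta_u^{-1}$.

For (T1), let $Y\subseteq V$ have $n-3$ elements. Choose $u\notin Y$, and apply (T1) for $\Lambda$ to $Y\theta_u$.

For (T2), let $x$ be a placement at the state $(q,u)$ that survives $\sigma=e_{ab}$. Then $x\theta_u$ is a placement in $F^q$ that survives $w_{u,\sigma}$, and
$$x\theta_u\,w_{u,\sigma}=x\sigma\theta_a .$$
So the permutation that (T2) for $\Lambda$ assigns to $q$ and $w_{u,\sigma}$ has the required property. ∎

### 5.3. Paths with triangles at the ends

Let $P_n$ be the path $1,2,\dots,n$. For $n\ge3$, let $P'_n$ be $P_n$ with the extra edge $\{1,3\}$. For $n\ge6$, let $P_n''$ be $P'_n$ with the extra edge $\{n-2,n\}$.

**Lemma 9.** *The set $\Sigma_{P''_n}$ is $r$-tame for $3\le r\le n$. The set $\Sigma_{P_n'}$ is $r$-tame for $2\le r\le n$.*

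*Proof.* Consider $P_n''$ first. Put $J=\{2,\dots,n-1\}$. Define $h(1)=2$, $h(n)=n-1$, and $h(i)=i$ for $i\in J$.

The states are the tuples $p=(p_2,\dots,p_{r-1})\in J^{r-2}$. The letter $e_{ab}$ acts on each coordinate as $e_{h(a)h(b)}$, read as the identity if $h(a)=h(b)$. Since $|h(a)-h(b)|\le1$, these maps preserve the order of $J$. So the automaton is aperiodic.

If $p$ is strictly increasing, give it the frame
$$\big(\{1,\dots,p_2-1\},\ \{p_2\},\ \dots,\ \{p_{r-1}\},\ \{p_{r-1}+1,\dots,n\}\big).$$
Give every other state the frame whose cells are all empty. The placements at $p$ are the tuples $x_1<\dots<x_r$ with $x_i=p_i$ for $1<i<r$. Thus (T1) holds.

For (T2), let $x$ be a placement at $p$ that survives $\sigma=e_{ab}$.

*Suppose that $|a-b|=1$.* Then $x\sigma$ is again increasing. For $1<i<r$, both $x_i$ and $x_i\sigma$ therefore lie in $J$. If $\{a,b\}$ is $\{1,2\}$ or $\{n-1,n\}$, it follows that these pebbles do not move, and the state does not change either. Otherwise $\sigma$ acts in the same way on these pebbles and on the state. So we may take $\pi=1$.

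*Suppose that $\{a,b\}=\{1,3\}$.* The vertices $1$ and $3$ are not both occupied. Hence $x_3\ge4$, and $x_3,\dots,x_r$ do not move.

If $p_2\ge4$, only the first pebble can move, and then it stays in $\{1,2,3\}$. The state does not change, and we take $\pi=1$.

If $p_2=2$, then $(x_1,x_2)=(1,2)$. If $p_2=3$, survival forces $(x_1,x_2)=(2,3)$. In both cases the state determines the positions of the first two pebbles. After the move they occupy $\{2,3\}$ if $b=3$, and $\{1,2\}$ if $b=1$. The larger of their new positions is $h(b)=p_2e_{h(a)h(b)}$, which is the new value of $p_2$. So (T2) holds with $\pi=1$ or $\pi=(1\,2)$, and the choice depends only on $p_2$ and $\sigma$.

The case $\{a,b\}=\{n-2,n\}$ is symmetric. This proves the statement for $P_n''$.

For $P_n'$, take $J=\{2,\dots,n\}$, with $h(1)=2$ and $h(i)=i$ for $i\in J$. Use the states $(p_2,\dots,p_r)\in J^{r-1}$ and the same rule for transitions. A strictly increasing state has the frame
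$$\big(\{1,\dots,p_2-1\},\{p_2\},\dots,\{p_r\}\big),$$
and every other state has empty cells. The verification of the cases $|a-b|=1$ and $\{a,b\}=\{1,3\}$ is the same, now for the indices $1<i\le r$ and with $\{1,2\}$ as the only edge that acts trivially. ∎

## 6. Proofs of the main results

**Lemma 10.** *Let $\Gamma\ne K_3$ be a connected graph on $n$ vertices that contains no cycle of length at least $4$, no $K_{1,4}$ and no bull. Then $\Gamma$ is a capped tree.*

*Suppose also that $\Gamma$ contains no $E_6$, and let $\beta$ be its number of vertices of degree $3$. Then one of the following holds.*

* *$\beta=0$ and $\Gamma=P_n$.*
* *$\beta=1$, and $\Gamma$ is a spanning subgraph of $P'_n$ that has a spanning tree with three leaves.*
* *$\beta=2$, and $\Gamma$ is a spanning subgraph of $P''_n$ that has a spanning tree with four leaves.*

*Proof.* All degrees are at most $3$. If two vertices of a triangle had neighbours outside it, we would obtain a 4-cycle or a bull, according as these neighbours coincide or not. Since $\Gamma$ is connected and is not $K_3$, every triangle therefore has exactly one vertex of degree $3$.

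Delete from each triangle the edge opposite this vertex. The result is a spanning tree $T$ with the same vertices of degree $3$, and the deleted edges are caps.

Now suppose that there is no $E_6$. Then each vertex of degree $3$ in $T$ has at most one neighbour that is not a leaf. If $\beta=0$, there are no caps and $\Gamma=T$ is a path. Otherwise the non-leaves of $T$ form a path, and only its ends can have degree $3$. Hence $\beta\le2$, and $T$ has $\beta+2$ leaves.

Number the vertices along this path, giving the labels $1,2$ to two leaves at a degree-3 end. If $\beta=2$, give the labels $n-1,n$ to the two leaves at the other end. If $T=K_{1,3}$ and there is a cap, choose its ends as $1,2$. This exhibits $\Gamma$ as a subgraph of $P_n'$ or $P_n''$, respectively. ∎

**Proof of Theorem A.** Since $S_\Gamma\subseteq\widehat S_\Gamma$, it suffices to bound $c(S_\Gamma)$ from below and $c(\widehat S_\Gamma)$ from above. The graph $\Gamma(S_\Gamma)$ contains $\Gamma$, so Proposition 4 applies to $M=S_\Gamma$.

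*Line 1.* The lower bound is Proposition 4(i). The upper bound follows from Lemma 6 and Proposition 5 with $t=n-1$.

*Line 2.* The lower bound is Proposition 4(ii). Here $n\ge5$, and there is no cycle of length at least $4$. By Lemmas 6 and 7, Proposition 5 applies with $t=n-2$.

*Line 3.* The lower bound is Proposition 4(iii). Here $n\ge6$, and $\Gamma$ is a capped tree by Lemma 10. By Lemmas 6, 7 and 8, Proposition 5 applies with $t=n-3$.

*Line 4.* By Lemma 2(c), a nontrivial group divides $S_{K_3}$. By Lemma 6, Proposition 5 applies with $t=2$.

*Line 5.* Use Lemma 10. If $\beta=0$, then $\widehat S_\Gamma$ consists of order-preserving partial maps, so it is aperiodic. If $\beta\in\{1,2\}$, Proposition 4(iv) gives $c(S_\Gamma)\ge\beta$. Lemma 9 and Proposition 5 with $t=\beta+1$ give $c(\widehat S_\Gamma)\le\beta$. ∎

**Proof of Theorem B.** Let $D_i$ be the strong components of $D$, with vertex sets $V_i$. A strongly connected digraph has the same flow semigroup as its underlying graph ([9, Lemma 6.51b]; see also [5, Section 2]). Thus $S_{\Gamma_i}=S_{D_i}$ embeds in $S_D$, and $c(S_D)\ge\max_ic(S_{\Gamma_i})$.

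For $s\in S_D$, let $s_i$ be the partial map of $V_i$ that sends $v$ to $vs$ if $vs\in V_i$, and is undefined otherwise. A directed walk that leaves a strong component never returns to it. Hence $s\mapsto s_i$ is a homomorphism. It sends each generator either to a collapsing of $\Gamma_i$ or to a partial identity. We obtain a homomorphism
$$\varphi\colon S_D\to\prod_i\widehat S_{\Gamma_i}.$$

Suppose that $s$ lies in a subgroup of $S_D$ and that every $s_i$ is idempotent. The map $s$ permutes its image, and each cycle of this permutation lies within one $V_i$. Since $s_i$ is idempotent, every such cycle is trivial. So $s$ is idempotent. Thus $\varphi$ is injective on subgroups, and the Fundamental Lemma and Theorem A give
$$c(S_D)\le\max_ic(\widehat S_{\Gamma_i})=\max_ic(S_{\Gamma_i}).$$

Strong components and blocks can be found in linear time [12]. Line 1 of Theorem A applies exactly when some block has at least four vertices. A graph contains $K_{1,4}$ exactly when some vertex has degree at least $4$. In the remaining cases all degrees are at most $3$, so a bull or an $E_6$ can be detected by examining a neighbourhood of bounded size around each vertex. ∎

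**Proof of Corollary C.** If $\Gamma$ has a cycle of length at least $4$, line 1 of Theorem A gives $n-2$. Otherwise all blocks are triangles, since $\Gamma$ has no bridge. If there is one block, then $\Gamma=K_3$ and the complexity is $1=n-2$. If there are several, a cut vertex has degree at least $4$, and line 2 gives $n-3$.

A connected graph whose blocks are $k$ triangles has $2k+1$ vertices, so there is no exception of even order. For each $k\ge2$, orienting every triangle of such a graph cyclically gives a strongly connected antisymmetric digraph. Its flow semigroup has complexity $n-3$. ∎

## References

1. B. Austin, K. Henckell, C. Nehaniv and J. Rhodes, *Subsemigroups and complexity via the presentation lemma*, J. Pure Appl. Algebra 101 (1995).
2. K. Auinger, *Krohn–Rhodes complexity of Brauer type semigroups*, arXiv:1202.4982.
3. J. East, M. Gadouleau and J. D. Mitchell, *Structural aspects of semigroups based on digraphs*, Algebraic Combinatorics 2 (2019), 711–733.
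4. K. Henckell, J. Rhodes and B. Steinberg, *An effective lower bound for group complexity of finite semigroups and automata*, Trans. Amer. Math. Soc. 364 (2012).
5. G. Horváth, C. L. Nehaniv and K. Podoski, *The maximal subgroups and the complexity of the flow semigroup of finite (di)graphs*, Internat. J. Algebra Comput. 27 (2017), 863–886; arXiv:1705.09577.
6. S. Margolis, J. Rhodes and A. Schilling, *Decidability of Krohn–Rhodes complexity for all finite semigroups and automata*, arXiv:2406.18477.
7. S. Margolis, J. Rhodes and A. Schilling, *Complexity of finite semigroups: history and decidability*, arXiv:2501.00770.
8. C. L. Nehaniv, *Maximal subsemigroups of complexity $n$ in transformation monoids of complexity $2n+1$*, arXiv:2612.02521.
9. J. Rhodes, *Applications of Automata Theory and Algebra*, edited by C. L. Nehaniv, World Scientific, 2010.
10. J. Rhodes and B. Steinberg, *The q-theory of Finite Semigroups*, Springer, 2009.
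11. J. Rhodes and B. Tilson, *Improved lower bounds for the complexity of finite semigroups*, J. Pure Appl. Algebra 2 (1972).
12. R. Tarjan, *Depth-first search and linear graph algorithms*, SIAM J. Comput. 1 (1972).
13. B. Tilson, *Complexity of two-$\mathcal J$ class semigroups*, Advances in Math. 11 (1973).
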